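\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\newcommand{\nc}{\newcommand}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\nc{\g}{\mathfrak{g}}
\nc{\gh}{\widehat\g}
\nc{\h}{\mathfrak{h}}
\nc{\la}{\lambda}
\nc{\al}{\alpha}
\nc{\be}{\beta}
\nc{\ga}{\gamma}
\nc{\ve}{\varepsilon}
\nc{\om}{\omega}
\nc{\T}{\otimes}
\nc{\U}{\mathrm U}
\nc{\cA}{\mathcal{A}}
\nc{\cS}{\mathcal{S}}
\nc{\bC}{\mathbb{C}}
\nc{\bD}{\mathbb{D}}
\nc{\bM}{\mathbb{M}}
\nc{\bP}{\mathbb{P}}
\nc{\bT}{\mathbb{T}}
\nc{\bZ}{\mathbb{Z}}
\nc{\fQ}{\mathfrak{Q}}
\nc{\bk}{\mathbf{k}}
\nc{\bc}{\mathbf{c}}
\nc{\vac}{\mathbf{1}}

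\begin{document}

\title[Veronese arcs and global Demazure modules]
{Veronese arc schemes and global Demazure modules: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Arc spaces, Veronese curves, Demazure modules, vertex operators}

\begin{abstract}
We give short proofs of the three main theorems of Dumanski and Feigin on the arc spaces of Veronese embeddings of flag varieties of types ADE.
The equations of the reduced arc scheme of the Veronese curve are obtained by an elementary count, made once for the curve of infinite degree.
A global Demazure module is identified with a free module over symmetric polynomials by one explicit map, a product of vertex operators.
This needs neither the defining relations of Demazure modules nor fusion products.
The homogeneous coordinate ring of the semi-infinite flag variety is read off from its dense orbit.
\end{abstract}

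\maketitle

\section*{Introduction}
Fix $l\ge 1$ and consider the series $x_k(t)=\sum_{i\ge 0}x_k^{(i)}t^i$, $0\le k\le l$, with independent coefficients.
The arc scheme of the Veronese curve of degree $l$ is defined by the ideal $J_l$ generated by the coefficients of
\begin{equation}\label{naive}
x_i(t)x_j(t)-x_{i-1}(t)x_{j+1}(t),\qquad 1\le i\le j\le l-1 .
\end{equation}
Dumanski and Feigin \cite{DF} computed the radical of $J_l$. They also described the coordinate rings of the analogous reduced schemes for all flag varieties of types ADE.
The purpose of this paper is to give simpler proofs of their three main theorems. The first one reads as follows.

\begin{thma}
The radical of $J_l$ is generated by the coefficients of the series
\begin{equation}\label{F}
F_{s,r,w}(t)=\sum_{u=s}^{r-1}(-1)^u\binom{r-s-1}{u-s}\frac{d^wx_u(t)}{dt^w}\,x_{r+s-u}(t),
\end{equation}
where $0\le s<r\le l$ and $0\le w\le r-s-2$.
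\end{thma}

The relations \eqref{F} give an upper bound for the size of the reduced ring. For this bound we use the argument of \cite{DF}, whose technique goes back to \cite{FS}.
The difficulty is to show that the bound is attained.
In \cite{DF} this is deduced from Theorems B and C below and from the supernomial formula for Demazure characters.
A second proof, by Dumanski, Feigin, Makedonskyi and Makhlin \cite{DFMM}, is part of a general theory for toric varieties which involves the arc rings of cubes and supersymmetric polynomials.
Our observation is that it suffices to treat $l=\infty$. In that case the lower bound comes from the Vandermonde determinant, and no representation theory is needed.

Now let $\g$ be a simple Lie algebra of type ADE and let $\la=\sum_j m_j\om_j$ be a dominant weight.
Let $D_{l,\la}$ be the affine Demazure module of level $l$ and highest weight $l\la$, and let $\bD_{l,\la}$ be the global Demazure module (see Section \ref{Gm}).
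Let $\cA_\la$ be the tensor product over $j$ of the algebras of symmetric polynomials in $m_j$ variables.

\begin{thmb}
The algebra $\cA_\la$ acts on $\bD_{l,\la}$ by $\g[t]$-endomorphisms. The resulting $\cA_\la$-module is free, and its fiber at $0$ is the $\g[t]$-module $D_{l,\la}$.
\end{thmb}

The proof in \cite{DF} computes the generic fiber and degenerates it to a fusion product, which is known to be $D_{l,\la}$.
It then bounds the fiber at $0$ from above by means of the Joseph--Polo--Mathieu presentation of Demazure modules, in the refined form due to Chari and Venkatesh \cite{CV}.
Generalizations, and the relation to Beilinson--Drinfeld Schubert varieties, can be found in \cite{DFF,HY}.
We replace all three steps by the map
\[
a_1\T\dots\T a_n\longmapsto Y(a_1,z_1)\cdots Y(a_n,z_n)\vac
\]
for a suitable lattice vertex algebra. It gives a surjection $\bD_{l,\la}\to D_{l,\la}\T\cA_\la$, which has no kernel for reasons of rank.
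Only two outside results are used: the Frenkel--Kac construction, in its vertex algebra form, and the Demazure character formula.
In particular, the case $l=1$ is not assumed.
Such products of vertex operators were used earlier by Feigin and Makedonskyi \cite{FM} to describe the multiplication of dual global Weyl modules; there the structure of these modules is an input.

Finally, consider the degree $l$ Veronese embedding of the reduced semi-infinite flag variety $\fQ$ into $\prod_j\bP(\overline{\bD}_{l,\om_j})$, where the bar denotes completion.
In type A this product is $\prod_j\bP(V_{l\om_j}[[t]])$; for the latter target in other types see Remark \ref{target}.
Let $R_{l,\la}$ be the component of multidegree $(m_j)$ of the homogeneous coordinate ring.

\begin{thmc}
The $\g[t]$-module $R_{l,\la}$ is the restricted dual of $\bD_{l,\la}$.
\end{thmc}

In \cite{DF} this rests on the semi-infinite Borel--Weil theorem \cite{BF}. We need only the density of one orbit.
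The argument is the standard one for highest weight orbits; the description of reduced arc spaces as orbit closures also appears in \cite{DFMM}.

Section \ref{Gen} contains the background material, and Section \ref{Gm} bounds the rank of a global module.
Theorem B is proved in Section \ref{GDm}, and Theorems C and A in Section \ref{AS}.
The appendix contains a $q$-series identity. The proofs of the three theorems are independent of one another.

\section{Generalities}\label{Gen}

\subsection{Simple Lie algebras}
Throughout, $\g$ is a complex simple Lie algebra of type ADE, $\h$ is a Cartan subalgebra, and $G$ is the simply connected group of $\g$.
We write $Q\subset P$ for the root and weight lattices, $P_+$ for the set of dominant weights, $\om_j$ for the fundamental weights, and $V_\mu$ for the irreducible module of highest weight $\mu$.
The Weyl group is $W$, and $w_0$ is its longest element.
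We identify $\h$ with $\h^*$ by the invariant form for which $(\al,\al)=2$ for all roots $\al$.
The current algebra $\g[t]=\g\T\bC[t]$ is graded by $\deg xt^m=m$.

\subsection{Affine Demazure modules}
For $\mu\in P_+$ let $L$ be the irreducible integrable level one module of the affine algebra $\gh$ which contains an extremal vector $u_\mu$ of $\h$-weight $\mu$. Then
\[
D_{l,\mu}=\U(\g[t])v_\mu\subset L^{\T l},\qquad v_\mu=u_\mu^{\T l}.
\]
This module is finite-dimensional. It is graded with $\deg v_\mu=0$, and $t\h[t]v_\mu=0$.
The next lemma and its proof are due to Fourier and Littelmann \cite[Theorem 1]{FL}.

\begin{lem}\label{dim}
For $\la,\mu\in P_+$ one has $\dim D_{l,\la+\mu}=\dim D_{l,\la}\cdot\dim D_{l,\mu}$.
\end{lem}
\begin{proof}
We consider affine weights modulo the imaginary root.
For an element of the extended affine Weyl group $W\ltimes P$ with reduced decomposition $w=s_{i_1}\cdots s_{i_p}\sigma$, where $\sigma$ has length zero, put
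\[
\Delta_w=\Delta_{i_1}\cdots\Delta_{i_p}\sigma,\qquad
\Delta_if=\frac{f-e^{-\al_i}s_if}{1-e^{-\al_i}} .
\]
The Demazure character formula \cite[Chapter VIII]{Kum} states that $\Delta_w$ depends only on $w$, and that $\Delta_w(e^{l\Lambda_0})$ is the character of the Demazure module with extremal weight $w(l\Lambda_0)$.
If $w$ is the translation by $w_0\mu$, this module is $D_{l,\mu}$, and we write $\Delta_\mu$ for $\Delta_w$.
Thus $\Delta_\mu(e^{l\Lambda_0})=e^{l\Lambda_0}\chi_\mu$, where $\chi_\mu$ is the $\g$-character of $D_{l,\mu}$.

Lengths of antidominant translations add, so $\Delta_{\la+\mu}=\Delta_\la\Delta_\mu$.
The character $\chi_\mu$ is $W$-invariant and has level zero. Hence it is invariant under $W\ltimes P$, and multiplication by it commutes with every $\Delta_w$.
Therefore $e^{l\Lambda_0}\chi_{\la+\mu}=\Delta_\la(e^{l\Lambda_0}\chi_\mu)=e^{l\Lambda_0}\chi_\la\chi_\mu$.
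\end{proof}

\subsection{Lattice vertex algebras}\label{VA}
The facts in this subsection can be found in \cite[Chapters 4 and 5]{Kac} and \cite[Chapter 7]{FLM}.
In any vertex algebra with vacuum $\vac$ and fields $Y(a,z)=\sum_m a_{(m)}z^{-m-1}$ one has, for $m\ge0$,
\begin{equation}\label{comm}
x_{(m)}\vac=0,\qquad [x_{(m)},Y(a,z)]=\sum_{k=0}^m\binom mk z^{m-k}\,Y(x_{(k)}a,z).
\end{equation}

Let $N$ be an even lattice whose form is nondegenerate, but possibly indefinite.
Let $\ve\colon N\times N\to\{\pm1\}$ be bimultiplicative with $\ve(\ga,\ga')\ve(\ga',\ga)=(-1)^{(\ga,\ga')}$.
Let $\bC_\ve[N]$ be the twisted group algebra, in which $e^\ga e^{\ga'}=\ve(\ga,\ga')e^{\ga+\ga'}$.
On the space $V_N=S(t^{-1}N_\bC[t^{-1}])\T\bC_\ve[N]$ there act Heisenberg operators $h(m)$, $h\in N_\bC$.
They satisfy $[h(m),h'(k)]=m\delta_{m,-k}(h,h')$, and $h(m)e^\ga=\delta_{m,0}(h,\ga)e^\ga$ for $m\ge0$.
The space $V_N$ is a vertex algebra with $\vac=e^0$, $Y(h(-1)\vac,z)=\sum_m h(m)z^{-m-1}$ and
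\begin{equation}\label{vo}
Y(e^\ga,z)=e^\ga z^{\ga(0)}\exp\Bigl(\sum_{m>0}\frac{\ga(-m)}m z^m\Bigr)\exp\Bigl(-\sum_{m>0}\frac{\ga(m)}m z^{-m}\Bigr).
\end{equation}
We grade $V_N$ by minus the conformal weight: $\deg h(m)=m$ and $\deg e^\ga=-(\ga,\ga)/2$. If $\deg x=-1$, then the operator $x_{(m)}$ has degree $m$.

Take $N=Q$ with a cocycle $\ve_Q$. The Frenkel--Kac theorem \cite{FK} identifies $\g$ with the span of the vectors $h(-1)\vac$ and $e^\al$, for $h\in\h$ and roots $\al$, in such a way that $xt^m\mapsto x_{(m)}$ is a level one action of $\gh$.
More generally, for $\mu\in P$ the same formulas, with $e^\al e^{\mu+\be}=\ve_Q(\al,\be)e^{\mu+\al+\be}$ for $\al,\be\in Q$, make
\begin{equation}\label{FK}
S(t^{-1}\h[t^{-1}])\T\bC[\mu+Q]
\end{equation}
the irreducible integrable level one module with extremal vector $u_\mu=e^\mu$.

\subsection{Arc spaces and semi-infinite flags}
The Nullstellensatz holds for polynomial rings over $\bC$ in countably many variables \cite{L}.
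So the ideal of each reduced scheme below consists of the polynomials which vanish at its complex points.

The points of the semi-infinite flag variety $\fQ$ (see \cite{FiMi}) are the tuples of lines $([y_j])\in\prod_j\bP(V_{\om_j}[[t]])$ such that $(y_j)$ satisfies the Pl\"ucker equations over $\bC[[t]]$.
Its base point $o$ is the tuple of highest weight lines. We recall a well-known fact.

\begin{lem}\label{dense}
The orbit $G[[t]]o$ is dense in $\fQ$.
\end{lem}
\begin{proof}
Inside $\prod_j(V_{\om_j}\setminus0)$ the Pl\"ucker equations cut out the orbit $G/U$ of the tuple of highest weight vectors, where $U$ is a maximal unipotent subgroup.
If all $y_j(0)\ne0$, then $(y_j)$ is a $\bC[[t]]$-point of $G/U$. It lifts to $G[[t]]$, because $G\to G/U$ is smooth and surjective.
In general write $y_j=t^{d_j}y_j'$ with $y'_j(0)\ne0$.
The equations are multihomogeneous, so $([(t+\epsilon)^{d_j}y_j'])$, $\epsilon\in\bC$, is a curve in $\fQ$. It passes through $([y_j])$ and lies in $G[[t]]o$ for $\epsilon\ne0$.
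\end{proof}

\section{Global modules}\label{Gm}

For a $\g[t]$-module $M$ let $M[z]$ be the space $M\T\bC[z]$ on which $xt^m$ acts as
\begin{equation}\label{action}
x(t+z)^m=\sum_{k=0}^m\binom mk z^{m-k}\,xt^k .
\end{equation}
Substituting $z=c\in\bC$ we get a module $M(c)$.

Suppose that for each fundamental weight $\om$ we are given a finite-dimensional graded $\g[t]$-module $M_\om$, generated by a vector $v_\om$ of degree $0$ and weight $l\om$ with $t\h[t]v_\om=0$.
Write $\la\in P_+$ as a sum of fundamental weights, $\la=\la_1+\dots+\la_n$, and put
\[
\bT_\la=M_{\la_1}[z_1]\T\dots\T M_{\la_n}[z_n],\qquad v=v_{\la_1}\T\dots\T v_{\la_n}.
\]
This is a free graded module over $\bC[z]=\bC[z_1,\dots,z_n]$, where $\deg z_i=1$, and $\g[t]$ acts on it $\bC[z]$-linearly.

\begin{dfn}[\cite{DF}]
The global module is $\bM_\la=\U(\g[t])v\subset\bT_\la$.
For $M_\om=D_{l,\om}$ it is called the global Demazure module and is denoted by $\bD_{l,\la}$.
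\end{dfn}

Let $S_\la\subset S_n$ be the stabilizer of $(\la_1,\dots,\la_n)$, so that $\cA_\la=\bC[z]^{S_\la}$.
The group $S_\la$ acts on $\bT_\la$ by permuting the factors together with the variables.
This action commutes with $\g[t]$ and fixes $v$, hence $\bM_\la\subset\bT_\la^{S_\la}$.
For $\bc\in\bC^n$ let $\bC_\bc$ be the one-dimensional $\cA_\la$-module given by evaluation at $\bc$.

\begin{prop}\label{rank}
The space $\bM_\la$ is an $\cA_\la$-submodule of $\bT_\la$. It is torsion-free, and its rank is at most $d=\prod_{i=1}^n\dim M_{\la_i}$.
\end{prop}
\begin{proof}
For $h\in\h$ we have $ht^m v=l\sum_i(h,\la_i)z_i^m\,v$. These power sums generate $\cA_\la$.
Hence $\cA_\la v=\U(\h[t])v$, and so $\cA_\la\bM_\la\subset\bM_\la$. There is no torsion, since $\bT_\la$ has none.

Any $d+1$ elements of $\bM_\la$ satisfy a linear relation over $\bC(z)$ in which some coefficient equals $1$.
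The elements are $S_\la$-invariant, so averaging gives a nontrivial relation over $\bC(z)^{S_\la}$, the fraction field of $\cA_\la$.
\end{proof}

\section{Global Demazure modules}\label{GDm}

In this section $M_\om=D_{l,\om}$. We first place all the modules $D_{l,\mu}$ inside one vertex algebra.

Let $\bar P=\{\bar\mu:\mu\in P\}$ be a copy of $P$. On $N=Q\oplus\bar P$ define
\begin{align*}
(\al+\bar\mu,\be+\bar\eta)&=(\al,\be)+(\al,\eta)+(\mu,\be),\\
\ve(\al+\bar\mu,\be+\bar\eta)&=\ve_Q(\al,\be)(-1)^{(\mu,\be)}.
\end{align*}
These data satisfy the assumptions of Subsection \ref{VA}. The point of the choice is that both the form and the cocycle are trivial on $\bar P$.
The algebra $\gh$ acts on $V_N$ through $\g\subset V_Q\subset V_N$.
By \eqref{vo}, the subspace $S(t^{-1}\h[t^{-1}])\T\bC[\bar\mu+Q]$ of $V_N$ is the module \eqref{FK}, with $u_\mu=e^{\bar\mu}$.

Consider the vertex algebra $V=V_N^{\T l}$, with $\g$ embedded by $x\mapsto\sum\vac\T\dots\T x\T\dots\T\vac$.
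Then $xt^m\mapsto x_{(m)}$ is the tensor product action. So for every $\mu\in P_+$
\[
D_{l,\mu}=\U(\g[t])v_\mu\subset V,\qquad v_\mu=(e^{\bar\mu})^{\T l}.
\]
This inclusion preserves the grading, because $\deg e^{\bar\mu}=0$.

Define a $\bC[z]$-linear map $\Phi\colon\bT_\la\to V[[z_1^{\pm1},\dots,z_n^{\pm1}]]$ by
\[
\Phi(a_1\T\dots\T a_n)=Y(a_1,z_1)\cdots Y(a_n,z_n)\vac,\qquad a_i\in D_{l,\la_i}.
\]
We let $\g[t]$ act on the target coefficientwise.

\begin{prop}\label{Phi}
The map $\Phi$ commutes with $\g[t]$.
The series $\Phi(v)$ is an $S_\la$-invariant Taylor series with constant term $v_\la$, and its coefficient at a monomial of degree $k$ is a vector of degree $-k$.
\end{prop}
\begin{proof}
Apply $x_{(m)}$, $m\ge0$, to $Y(a_1,z_1)\cdots Y(a_n,z_n)\vac$ and move it to the right using \eqref{comm}.
The $i$-th commutator is the action \eqref{action} on the $i$-th factor, which proves the first claim.

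The form vanishes on $\bar P$. So for $m\ge0$ the operators $\bar\mu(m)$ commute with all $\bar\eta(k)$ and kill all $e^{\bar\eta}$. Hence \eqref{vo} gives
\[
\Phi(v)=\biggl(\exp\Bigl(\sum_{m>0}\sum_{i=1}^n\frac{\bar\la_i(-m)}{m}z_i^m\Bigr)e^{\bar\la}\biggr)^{\T l},
\]
where the tensor power is taken over $\bC[[z_1,\dots,z_n]]$. The remaining claims follow from this formula.
\end{proof}

Together with Proposition \ref{rank}, the next theorem is Theorem B.

\begin{thm}\label{free}
Let $\rho\colon V\to D_{l,\la}$ be any graded linear projection, applied to series coefficientwise.
Then $\phi=\rho\circ\Phi$ is an isomorphism of graded $\cA_\la$-modules
\[
\phi\colon\bD_{l,\la}\longrightarrow D_{l,\la}\T\cA_\la .
\]
It induces an isomorphism of $\g[t]$-modules $\bD_{l,\la}\T_{\cA_\la}\bC_0\simeq D_{l,\la}$.
\end{thm}
\begin{proof}
Let $u\in\U(\g[t])$ be homogeneous of degree $e$.
By Proposition \ref{Phi}, $\Phi(uv)=u\Phi(v)$ is an $S_\la$-invariant Taylor series whose coefficients at monomials of degree $k$ have degree $e-k$.
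For $k>e$ these coefficients are killed by $\rho$. So $\phi$ is a graded $\cA_\la$-linear map from $\bD_{l,\la}$ to $D_{l,\la}\T\cA_\la$, and
\begin{equation}\label{zero}
\phi(uv)|_{z=0}=uv_\la .
\end{equation}
The vectors $uv_\la$ span $D_{l,\la}$, so $\phi$ is surjective by the graded Nakayama lemma.

By Lemma \ref{dim}, the target has rank $d=\prod_i\dim D_{l,\la_i}$.
By Proposition \ref{rank}, the source is torsion-free of rank at most $d$.
Thus $\ker\phi$ is torsion-free of rank zero, that is, $\ker\phi=0$.
By \eqref{zero} the induced isomorphism of the fibers at $0$ is $uv\mapsto uv_\la$, and this map commutes with $\g[t]$.
\end{proof}

The description of the generic fiber in \cite[Theorem 3.3]{DF} now comes as a consequence.

\begin{cor}
If the coordinates of $\bc\in\bC^n$ are pairwise distinct, then $\bD_{l,\la}\T_{\cA_\la}\bC_\bc\simeq\bigotimes_iD_{l,\la_i}(c_i)$.
\end{cor}
\begin{proof}
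Evaluation at $\bc$ maps the left side to the right side, and both have dimension $d$.
By the Chinese remainder theorem, $\g[t]$ surjects onto $\bigoplus_i\g\T\bC[t]/(t-c_i)^k$ for every $k$.
So the right side is generated by the image of $v$, and the map is onto.
\end{proof}

\section{Arc spaces}\label{AS}

\subsection{Embeddings of the semi-infinite flag variety}
Let either $M_\om=D_{l,\om}$ for all $\om$, or $M_\om=V_{l\om}$ for all $\om$, with $t\g[t]$ acting by zero in the second case.
The Veronese embeddings considered in \cite{DF} are $G[[t]]$-equivariant maps
\begin{equation}\label{emb}
\fQ\longrightarrow\prod_j\bP(M_{\om_j}[[z]]),\qquad o\longmapsto([v_{\om_j}]).
\end{equation}
In the first case $M_{\om}[[z]]=\overline\bD_{l,\om}$, and the following statement is Theorem C.

\begin{thm}\label{ring}
For $\la=\sum_jm_j\om_j$, the component of multidegree $(m_j)$ of the homogeneous coordinate ring of \eqref{emb} is isomorphic, as a $\g[t]$-module, to the restricted dual $\bM_\la^*$.
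\end{thm}
\begin{proof}
The polynomials of multidegree $(m_j)$ form the restricted dual of the space of symmetric tensors $\bT_\la^{S_\la}$.
The value of such a polynomial $f$ at $(gv_{\om_j})$, $g\in G[[t]]$, is $f(gv)$.
By Lemma \ref{dense}, $f$ vanishes on $\fQ$ if and only if $f(gv)=0$ for all $g$.

The functional $f$ kills all degrees greater than some $e$.
The quotient of $\bT_\la^{S_\la}$ by these degrees is a finite-dimensional representation of the connected group $G(\bC[t]/t^{e+1})$.
In it, the orbit of $v$ spans the image of $\U(\g[t])v$.
Hence the polynomials vanishing on $\fQ$ form the kernel of the restriction $(\bT_\la^{S_\la})^*\to\bM_\la^*$, which is a surjective map of $\g[t]$-modules.
\end{proof}

\begin{rem}\label{target}
The introduction of \cite{DF} states Theorem C for the target $\prod_j\bP(V_{l\om_j}[[t]])$, whereas \cite[Corollary 4.3]{DF} proves it for $\prod_j\bP(\overline\bD_{l,\om_j})$.
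The two agree in type A. In types D and E the second target is the right one: for the first, the component of degree $\om_j$ is $V_{l\om_j}[z]^*$, which is too small whenever $D_{l,\om_j}\ne V_{l\om_j}$.
Theorem \ref{ring} computes the ring for both targets.
\end{rem}

\subsection{Veronese curves}
In this subsection we also allow $l=\infty$.
Let $\cS_l$ be the polynomial ring in the variables $x_k^{(i)}$, for integers $0\le k\le l$ and $i\ge0$.
Let $I_l\subset\cS_l$ be the ideal generated by the coefficients of the series \eqref{F}.
Take two series $a(t)=\sum a^{(i)}t^i$ and $b(t)=\sum b^{(i)}t^i$ with independent coefficients, and define a homomorphism
\[
\nu\colon\cS_\infty\to\bC[a^{(i)},b^{(i)}]_{i\ge0},\qquad x_k(t)\mapsto a(t)b(t)^k .
\]
This parametrization does not depend on $l$. Put $K_l=\cS_l\cap\ker\nu$.

\begin{lem}\label{rad}
For finite $l$ the radical of $J_l$ is $K_l$.
\end{lem}
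\begin{proof}
The tuples $(ab^k)_{k=0}^l$ with $a,b\in\bC[[t]]$ are zeros of \eqref{naive}. We have to show that they are Zariski dense in the set of all zeros.
Write a nontrivial zero as $t^d(y_k)$, with some $y_k(0)\ne0$.
The equations $y_k^2=y_{k-1}y_{k+1}$ force $y_0(0)\ne0$ or $y_l(0)\ne0$.
In the first case the equations $y_0y_{k+1}=y_1y_k$ show that our tuple is $(ab^k)$, with $a=t^dy_0$ and $b=y_1/y_0$.
In the second case it is $(ab^{l-k})$ by symmetry.
This is the value at $\epsilon=0$ of the family $(a(b+\epsilon)^{l-k})$, whose members have the first form whenever $b(0)+\epsilon\ne0$.
\end{proof}

The zeros $(a^{l-k}b^k)$ used in \cite{DF} include all $(ab^k)$ with $a(0)\ne0$. So they are dense too, and $K_l$ is the ideal denoted there by $\ker\nu_l$.

\begin{lem}\label{rel}
For all $l\le\infty$ one has $I_l\subset K_l$.
\end{lem}
\begin{proof}
Invert $b^{(0)}$. Since $(b^up)'=b^u(p'+up\,b'/b)$, induction on $w$ gives $\frac{d^w}{dt^w}(ab^u)=b^up_w(u)$, where $p_w$ is a polynomial in $u$ of degree at most $w$ whose coefficients are series in $t$. Hence
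\[
\nu(F_{s,r,w})=ab^{r+s}\sum_{u=s}^{r-1}(-1)^u\binom{r-s-1}{u-s}p_w(u).
\]
The sum is a finite difference of $p_w$ of order $r-s-1>w$, so it is zero.
\end{proof}

To prove the opposite inclusion we pass to dual spaces.
Give $x_k^{(i)}$ the degree $(1,k,i)$. The ideals $I_l$ and $K_l$ are homogeneous, and the homogeneous components of $\cS_l$ are finite-dimensional, even for $l=\infty$.
From now on we fix a degree $(n,m,d)$.
Let $K_l^\perp\subset I_l^\perp$ be the annihilators of the two ideals in the dual of this component. Functionals are extended by zero to the other components.

For such a functional $\xi$ and a tuple $\bk=(k_1,\dots,k_n)$ of integers in $[0,l]$ with sum $|\bk|=m$, put
\[
\xi_\bk=\xi\bigl(x_{k_1}(z_1)\cdots x_{k_n}(z_n)\bigr)\in\bC[z_1,\dots,z_n].
\]
This is a homogeneous polynomial of degree $d$, and permuting the entries of $\bk$ permutes its variables.
So $\xi$ is determined by the $\xi_\bk$ with $\bk$ in the finite set $\Pi_l$ of weakly increasing tuples.
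Choose a total order $\prec$ on $\Pi_\infty$ along which $\sum k_i^2$ weakly increases, and restrict it to each $\Pi_l$.

Let $S_\bk\subset S_n$ be the stabilizer of $\bk$. Let $E_\bk$ be the degree $d$ part of $\Gamma_\bk\cdot\bC[z]^{S_\bk}$, where
\begin{equation}\label{Gamma}
\Gamma_\bk=\prod_{i,j:\ k_i<k_j}(z_i-z_j)^{k_j-k_i-1}.
\end{equation}
Note that $E_\bk$ does not depend on $l$. The next lemma is the upper bound of \cite{DF}, in the filtered form used in \cite{DFMM}.

\begin{lem}\label{div}
Let $l\le\infty$, $\xi\in I_l^\perp$ and $\bk\in\Pi_l$. If $\xi_{\bk'}=0$ for all $\bk'\prec\bk$ in $\Pi_l$, then $\xi_\bk\in E_\bk$.
\end{lem}
\begin{proof}
Let $k_i=s$, $k_j=r$ and $0\le w\le r-s-2$. The functional $\xi$ kills the series $F_{s,r,w}(z_j)\prod_{p\ne i,j}x_{k_p}(z_p)$.
The terms of \eqref{F} with $s<u<r$ contribute zero, because $u^2+(r+s-u)^2<s^2+r^2$.
The remaining term $u=s$ gives $(\partial_{z_i}^w\xi_\bk)|_{z_i=z_j}=0$.
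So $(z_i-z_j)^{r-s-1}$ divides $\xi_\bk$, and therefore $\Gamma_\bk$ divides $\xi_\bk$.
Both $\xi_\bk$ and $\Gamma_\bk$ are $S_\bk$-invariant, hence so is their ratio.
\end{proof}

For $l=\infty$ all these leading terms occur.

\begin{prop}\label{stable}
For any $\bk\in\Pi_\infty$ and $p\in E_\bk$ there is $\eta\in K_\infty^\perp$ such that $\eta_\bk=p$ and $\eta_{\bk'}=0$ for all $\bk'\prec\bk$.
\end{prop}
\begin{proof}
Filter $K_\infty^\perp$ by the subspaces $\{\eta:\eta_{\bk'}=0\text{ for all }\bk'\prec\bk\}$.
By Lemmas \ref{rel} and \ref{div}, the maps $\eta\mapsto\eta_\bk$ embed the successive quotients into the spaces $E_\bk$.
We claim that these maps are onto. For this it suffices to show that $\dim K_\infty^\perp\ge\sum_{\bk\in\Pi_\infty}\dim E_\bk$.

Consider the monomials
\begin{equation}\label{mon}
a^{(i_1)}\cdots a^{(i_n)}\,b^{(j_1)}\cdots b^{(j_m)},\qquad j_1,\dots,j_m<n,
\end{equation}
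whose upper indices add up to $d$.
Their number is the coefficient of $y^mq^d$ in $\prod_{i=1}^n(1-q^i)^{-1}(1-yq^{i-1})^{-1}$. By Lemma \ref{identity} it equals $\sum_\bk\dim E_\bk$.
Each monomial defines a functional $\eta\in K_\infty^\perp$: apply $\nu$ and take the coefficient of this monomial.
It remains to see that these functionals are linearly independent.

Take new variables $u_1,\dots,u_n$ and put $f_j=\sum_iu_iz_i^j$. Then
\[
\sum_{\bk\in\bZ_{\ge0}^n}\nu\bigl(x_{k_1}(z_1)\cdots x_{k_n}(z_n)\bigr)\prod_i\frac{u_i^{k_i}}{k_i!}
=a(z_1)\cdots a(z_n)\exp\Bigl(\sum_{j\ge0}b^{(j)}f_j\Bigr).
\]
So for the functional $\eta$ attached to \eqref{mon}, the sum $\sum_{|\bk|=m}\eta_\bk\prod_iu_i^{k_i}/k_i!$ is, up to a nonzero constant, the product of $f_{j_1}\cdots f_{j_m}$ and the monomial symmetric polynomial in $z$ with exponents $i_1,\dots,i_n$.
By the Vandermonde determinant, the linear forms $f_0,\dots,f_{n-1}$ in $u$ are linearly independent over $\bC(z)$, hence algebraically independent over $\bC(z)$.
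Therefore these products are linearly independent over $\bC$.
\end{proof}

In view of Lemma \ref{rad}, the following is Theorem A.

\begin{thm}
For every $l$ one has $I_l=K_l$.
\end{thm}
\begin{proof}
Let $0\ne\xi\in I_l^\perp$, and let $\bk$ be the first element of $\Pi_l$ with $\xi_\bk\ne0$.
By Lemma \ref{div}, $\xi_\bk\in E_\bk$. Take $\eta$ from Proposition \ref{stable} with $p=\xi_\bk$.
Its restriction to $\cS_l$ lies in $K_l^\perp\subset I_l^\perp$.
Subtracting this restriction from $\xi$, we get an element of $I_l^\perp$ whose polynomials vanish for all $\bk'\preceq\bk$.
After finitely many such steps we reach zero, so $\xi\in K_l^\perp$.
Thus $I_l^\perp=K_l^\perp$ in every degree $(n,m,d)$.
\end{proof}

\appendix
\section{A technical lemma}

Put $(q)_n=\prod_{i=1}^n(1-q^i)$. For a tuple $\bk$ put $(q)_\bk=\prod_c(q)_{n_c}$, where $n_c$ is the number of entries of $\bk$ equal to $c$.
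With $\Gamma_\bk$ as in \eqref{Gamma}, the Hilbert series of $\Gamma_\bk\cdot\bC[z]^{S_\bk}$ is $q^{\deg\Gamma_\bk}/(q)_\bk$.

The identity below is classical: it is a form of Bott's count \cite{B} of the cells of the affine Grassmannian of $GL_n$.
The passage to $l=\infty$ was suggested by the fixed point description of the equivariant cohomology of that space (see e.g.\ \cite{LS}).

\begin{lem}\label{identity}
One has
\[
\sum_{0\le k_1\le\dots\le k_n}\frac{y^{|\bk|}q^{\deg\Gamma_\bk}}{(q)_\bk}=\frac1{(q)_n}\prod_{j=0}^{n-1}\frac1{1-yq^j}.
\]
\end{lem}
\begin{proof}
The $q$-multinomial coefficient $(q)_n/(q)_\bk$ counts the rearrangements of $\bk$ by their number of inversions \cite[Section 1.7]{S}.
So the left side multiplied by $(q)_n$ equals
\[
H_n(y)=\sum_{\bk\in\bZ_{\ge0}^n}y^{|\bk|}q^{\delta(\bk)},\qquad
\delta(\bk)=\sum_{i<j}\max(k_i-k_j,\ k_j-k_i-1).
\]
The map $\bk\mapsto(k_2,\dots,k_n,k_1+1)$ preserves $\delta$ and is a bijection onto the set of tuples with positive last entry.
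If $k_n=0$, then $\delta(\bk)=\delta(k_1,\dots,k_{n-1})+|\bk|$.
Hence $H_n(y)=yH_n(y)+H_{n-1}(qy)$. Since $H_0=1$, the formula follows by induction.
\end{proof}

\end{document}
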